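\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{\hfill$\square$\par\bigbreak}

\title{Fixed points of endomorphisms of graph groups\\ and right angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

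\begin{document}
\maketitle

\begin{abstract}
The fixed point subgroup of every endomorphism of a right angled Coxeter group, and more generally of a graph product of finite groups, is shown to be finitely presented and undistorted. In a graph group, the same holds for every endomorphism sending adjacent generators to elements with disjoint supports. Both results extend to periodic points. If the condition on supports is dropped, finite generation becomes undecidable, even for the automorphisms of a single graph group.
\end{abstract}

\section{Introduction}

The theory of fixed point subgroups began with free groups of finite rank. Finite generation was established for their automorphisms by Gersten \cite{Ger}, and Cooper found a short proof based on bounded cancellation \cite{Coo}. Goldstein and Turner showed that invertibility is unnecessary \cite{GT}. Imrich and Turner then reduced the endomorphism case to the automorphism case \cite{IT}, so that the rank bound of Bestvina and Handel \cite{BH} applies to both. Finite generation also holds for automorphisms of hyperbolic groups \cite{Pau}, and for endomorphisms of virtually free groups and of various free products \cite{Syk,Sil}.

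Commuting generators change the situation. Rodaro, Silva and Sykiotis proved that a graph group (or right angled Artin group) has an endomorphism with infinitely generated fixed point subgroup unless it is a free product of free abelian groups \cite{RSS}. Their endomorphisms are built from the {\em twist}
\begin{equation}\label{twist}
a \mapsto ab, \qquad b \mapsto b, \qquad c \mapsto b\inv c,
\end{equation}
where $b$ commutes with $a$ and $c$. One would like to know whether twisting is the only cause of this behaviour, and whether the endomorphisms which display it can be recognized. The strongest result we know on the first question is due to Fioravanti \cite{Fio}: fixed point subgroups are finitely generated, undistorted and cocompactly cubulated for untwisted {\em automorphisms} of graph groups, and for all {\em automorphisms} of right angled Coxeter groups. On the second, Delgado and Ventura gave an algorithm for the automorphisms of $\Z^m \times F_n$ \cite{DV}.

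We answer both questions. Call an endomorphism of a graph group {\em untwisted} if the images of two adjacent generators never have a letter in common after cyclic reduction. We prove that its subgroups of fixed and periodic points are then finitely presented and undistorted (Theorem \ref{main}). For a graph without edges the condition is empty, and we recover the theorem of Goldstein and Turner. For right angled Coxeter groups, and for all graph products of finite groups, the conclusion holds for every endomorphism (Corollary \ref{cox}). In the presence of twists, no effective criterion for finite generation exists (Theorem \ref{undec}). We obtain neither a bound on the rank nor the cocompact cubulation that \cite{Fio} provides for automorphisms.

The arguments of \cite{IT} and \cite{Fio} do not apply as they stand. The former relies on subgroups of free groups being free, whereas the images of our endomorphisms need not be finitely presented. The latter relies on the fixed points being coarsely closed under taking medians, which fails even for retractions. See Examples \ref{wild} and \ref{nomed}. Instead, we pull back splittings along the endomorphism until they recur, by means of decompositions like those of Mihalik and Tschantz \cite{MT}. This yields a product of trees on which the endomorphism acts. Hilbert's basis theorem shows that, after finitely many iterations, no further element can become elliptic, and bounded cancellation follows. We then conclude in the manner of \cite{Coo,Pau,Fio}.

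\section{Preliminaries}

Homomorphisms are written on the right and groups act on the left. For $\p \in \End G$, let $\fix\p = \{ g \in G \mid g\p = g\}$ and $\per\p = \bigcup_{n \geq 1} \fix\p^n$. A finitely generated subgroup of a finitely generated group is {\em undistorted} if its word length is bounded by a linear function of the ambient word length.

Let $(A,I)$ be a finite nonempty independence alphabet, that is, a simple graph with vertex set $A$ and adjacency relation $I$. Distinct nonadjacent vertices are {\em dependent}, and $\lk a$ is the set of vertices adjacent to $a$. The {\em graph product} of nontrivial groups $G_a$ $(a \in A)$ is the quotient of their free product by the relations $[G_a,G_b] = 1$, $(a,b) \in I$.

{\em Throughout the paper, $G$ is a graph product in which each $G_a$ is finite or infinite cyclic.} We write $A_\infty$ for the set of vertices of the second kind, and identify each $a \in A_\infty$ with a generator of $G_a$. Thus $G$ is a graph group if $A_\infty = A$, and a right angled Coxeter group if every $G_a$ has order 2. For $B \subseteq A$, let $G_B = \langle G_a \mid a \in B\rangle$, and let $\pi_B : G \to G_B$ be the retraction killing the other vertex groups. The conjugates of the subgroups $G_B$ are called {\em parabolic}.

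A {\em syllable} is a nontrivial element of some $G_a$. A product of syllables is {\em reduced} if any two syllables from the same $G_a$ are separated by a syllable from some $G_b$ with $a,b$ dependent. By Green's normal form theorem \cite{Gre}, every product can be reduced by interchanging consecutive syllables from adjacent vertices and multiplying out consecutive syllables from the same vertex. Moreover, two reduced products with the same value differ only by interchanges.

The {\em letters} of $G$ are the syllables from the finite vertex groups and the elements $a^{\pm 1}$ $(a \in A_\infty)$. Lengths and geodesics refer to this generating set. We need two consequences of the normal form theorem.
\begin{itemize}
\item[(N1)] Let $|g|_a$ be the least number of letters from $G_a$ in a word representing $g$. Then every geodesic word for $g$ has exactly $|g|_a$ letters from $G_a$, for each $a \in A$.
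\item[(N2)] Any three elements of $G$ have a {\em centre}, that is, an element lying within distance $|A|$ of some geodesic between each two of them.
\end{itemize}
Indeed, reduction never increases the total length of the syllables from $G_a$, and this gives (N1). For (N2), take the three elements to be $1,g,h$, and let $m$ be a longest common prefix of geodesic words for $g$ and $h$. Write $g = mg'$ and $h = mh'$. No letters cancel in $(g')\inv h'$, and at most one pair of letters merges for each finite vertex group. Hence $m$ is a centre.

Applying $\pi_B$, we see that an element which is conjugate into $G_B$ and into $G_C$ is conjugate into $G_{B \cap C}$. Hence there is a least $B$ such that $g$ is conjugate into $G_B$. It is the {\em support} $\supp g$. In a graph group, it consists of the generators occurring in a cyclic reduction of $g$. We shall use the following two results.

\begin{Theorem}\label{am}
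{\rm \cite[Section 3]{AM}} The intersection of two parabolic subgroups is parabolic, and a strictly increasing chain of parabolic subgroups has at most $|A|+1$ terms.
\end{Theorem}

In particular, each subset of $G$ lies in a least parabolic subgroup, its {\em parabolic closure}.

\begin{Theorem}\label{serv}
{\rm \cite{Ser}} Let $G$ be a graph group and let $g \in G_B$ have support $B$. Let $B_1,\ldots,B_k$ be the connected components of $B$ for the dependence relation, and let $B^\perp$ be the set of vertices adjacent to every vertex of $B$. Then the centralizer of $g$ is $Z_1 \times \ldots \times Z_k \times G_{B^\perp}$, where $Z_i$ is an infinite cyclic subgroup of $G_{B_i}$.
\end{Theorem}

Two elements $g,h \in G$ are {\em orthogonal} if $g \in xG_Bx\inv$ and $h \in xG_Cx\inv$ for some $x \in G$ and some $B,C \subseteq A$ with $B \times C \subseteq I$. We say that $\p \in \End G$ is {\em untwisted} if $a\p$ and $b\p$ are orthogonal for all adjacent $a,b \in A_\infty$. By Theorem \ref{serv}, commuting elements of a graph group are orthogonal if and only if their supports are disjoint, so this agrees with the definition in the introduction.

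Finally, we recall some facts about trees, for which \cite{Serre} is a general reference. Trees are simplicial, actions are without inversions, and each tree has a base vertex $o$. An element or a subgroup is {\em elliptic} if it fixes a vertex. The remaining elements are {\em hyperbolic}. A finitely generated subgroup consisting of elliptic elements is elliptic. If $T$ is a $G$-tree and $\p \in \End G$, then $T^\p$ denotes $T$ with $g$ acting as $g\p$.

Let a finitely generated group $K$ act on trees $S$ and $T$. The convex hull $S_K$ of the orbit $Ko$ is the union of the translates of finitely many segments, so it lies in a bounded neighbourhood of $Ko$. We say that $S$ {\em dominates} $T$ if every subgroup elliptic in $S$ is elliptic in $T$.

\begin{Lemma}\label{dom}
Suppose that $S$ dominates $T$. Then every invariant subtree of $S$ with finitely many orbits of edges admits an equivariant Lipschitz map from its vertices to those of $T$. In particular, there is $\lambda > 0$ such that $d_T(o,ko) \leq \lambda\, d_S(o,ko) + \lambda$ for every $k \in K$.
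\end{Lemma}

\proof
Send a representative of each orbit of vertices to a vertex of $T$ fixed by its stabilizer, and extend equivariantly. The map is Lipschitz because there are finitely many orbits of edges. For the last claim, take the subtree $S_K$.
\qed

\section{Supports}

The purpose of this section is to prove the following chain condition, valid for arbitrary endomorphisms.

\begin{Proposition}\label{acc}
Let $E \subseteq G$ be the union of the conjugates of some family of subgroups $G_B$, and let $\psi \in \End G$ satisfy $E\psi \subseteq E$. Then, for all sufficiently large $n$,
$$g\psi^{n+1} \in E \; \Rightarrow \; g\psi^n \in E \qquad \mbox{for every } g \in G.$$
\end{Proposition}

We first show that supports are detected by polynomial equations. The representation used is a variant of the Tits representation of a Coxeter group; compare \cite{HW,BN}.

\begin{Lemma}\label{zar}
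There are a field $\mathbb{K}$ and a homomorphism $\theta : G \to \GL_d(\mathbb{K})$ such that, for every $v \in A$, the set $\{ g \in G \mid v \notin \supp g\}$ is the inverse image of a Zariski closed set.
\end{Lemma}

\proof
For each $a \in A$, take an orthogonal action of $G_a$ on a finite dimensional Euclidean space $V_a$ having a unit vector $e_a$ with trivial stabilizer. The regular representation will do if $G_a$ is finite, and an irrational rotation otherwise. Let $R = \R[t,s]$ and $V = \bigoplus_{a \in A} R \otimes V_a$.

Fix $v \in A$. Put $c_v = ts$, and $c_a = s$ for $a \neq v$. For $g \in G_a$ and $y = (y_b) \in V$, define $g \cdot y$ by
$$(g \cdot y)_b = \begin{cases}
gy_a & \mbox{if } b = a,\\
y_b & \mbox{if $a,b$ are adjacent},\\
y_b + c_a \langle y_a - gy_a, e_a \rangle e_b & \mbox{if $a,b$ are dependent}.
\end{cases}$$
This is an $R$-linear action of $G_a$. If $a,b$ are adjacent, then $G_a$ does not alter $y_b$ and $G_b$ does not alter $y_a$, so the two actions commute. We obtain a representation $\rho_v$ of $G$. We claim that
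\begin{equation}\label{deg}
\mbox{if a reduced product $g$ has $k$ syllables from $G_v$, then $g\rho_v$ has $t$-degree at least $k-1$.}
\end{equation}

Order the monomials $t^is^j$ lexicographically, and write $\ell(y_b)$ for the leading monomial of $y_b$. Start from $y = (e_b)$ and apply the syllables of $g$ one at a time, from right to left. At each stage, call $b$ {\em available} if a further syllable from $G_b$ would keep the product applied so far reduced. Initially all vertices are available. Applying a syllable from $G_a$ makes $a$ unavailable, makes the vertices dependent on $a$ available, and does not affect the status of the others. We show by induction that:
\begin{itemize}
\item[(a)] if $b$ is available, the leading coefficient of $y_b$ is a positive multiple of $e_b$;
\item[(b)] if $b$ is unavailable, then $\ell(y_b) < \ell(y_a)$ for every $a$ dependent on $b$.
\end{itemize}
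Let the next syllable be $h \in G_a$, so that $a$ is available, and let $b$ be dependent on $a$. Since $\langle e_a - he_a, e_a\rangle > 0$, the vector added to $y_b$ has leading monomial $c_a\ell(y_a)$, and its leading coefficient is a positive multiple of $e_b$. If $b$ was available, the leading terms cannot cancel, by (a). If it was not, the added vector has the larger leading monomial, by (b). In both cases the new $y_b$ satisfies (a) and
\begin{equation}\label{lead}
\ell(y_b) \geq c_a\ell(y_a) > \ell(y_a).
\end{equation}
Moreover, $\ell(y_a)$ is unchanged, the coordinates adjacent to $a$ are unchanged, and no leading monomial decreases. Thus (a) and (b) are preserved.

Between successive syllables from $G_v$ there is a syllable from some $G_b$ with $v,b$ dependent. Using (\ref{lead}) twice, we see that the $t$-degree of $y_v$ increases strictly from each syllable of $G_v$ to the next. This proves (\ref{deg}).

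Next we show that
\begin{equation}\label{char}
v \notin \supp g \; \Leftrightarrow \; g\pi_{\{v\}} = 1 \mbox{ and the characteristic polynomial of $g\rho_v$ does not involve $t$.}
\end{equation}
The direct implication holds because $t$ does not occur in the matrices of $G_{A \setminus \{v\}}$. Assume the right hand side. By the Cayley--Hamilton theorem, the matrices $g^n\rho_v$ $(n \geq 0)$ have bounded $t$-degree. By (\ref{deg}), the reduced products for the $g^n$ have boundedly many syllables from $G_v$. Hence $g$ is elliptic in the Bass--Serre tree of
\begin{equation}\label{amalgam}
G = G_{A \setminus \{v\}} \ast_{G_{\lk v}} (G_{\lk v} \times G_v).
\end{equation}
If $g$ is conjugate into the second factor, then $g\pi_{\{v\}} = 1$ forces it to be conjugate into $G_{\lk v}$. So (\ref{char}) holds.

Let $\rho'_v$ be obtained from $\rho_v$ by setting $t = 1$. The last condition in (\ref{char}) says that $g\rho_v$ and $g\rho'_v$ have the same characteristic polynomial. We may therefore take $\mathbb{K} = \R(t,s)$, and let $\theta$ be the direct sum, over all $v \in A$, of $\rho_v$, $\rho'_v$ and the action of $G$ on $V_v$ through $\pi_{\{v\}}$.
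\qed

\noindent{\bf Proof of Proposition \ref{acc}}.\enspace
The set $E$ is a finite union of finite intersections of the sets in Lemma \ref{zar}, so $E = Z\theta\inv$ with $Z$ Zariski closed. Since $G$ is finitely generated, $\Hom(G,\GL_d(\mathbb{K}))$ is an affine algebraic set, on which evaluation at any $g \in G$ is a regular map. Hence the sets
$$X_n = \{ \tau \in \Hom(G,\GL_d(\mathbb{K})) \mid g\tau \in Z \mbox{ whenever } g\psi^n \in E \}$$
are closed. They decrease because $E\psi \subseteq E$, so Hilbert's basis theorem gives $X_n = X_{n+1}$ for all large $n$. Clearly $\psi^n\theta \in X_n$. Thus $\psi^n\theta \in X_{n+1}$, which is the required implication.
\qed

\section{Trees}

We shall work with splittings of $G$ that can be read off the graph, as in \cite{MT}. Consider a set $L \subseteq A_\infty$ of pairwise nonadjacent vertices, a finite tree $\Theta$, and a subset $B_p \subseteq A \setminus L$ for each node $p$ of $\Theta$, such that:
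\begin{itemize}
\item[(V1)] for each $a \in A \setminus L$, the nodes $p$ with $a \in B_p$ form a nonempty subtree $\Theta_a$;
\item[(V2)] $\Theta_a \cap \Theta_b \neq \emptyset$ whenever $a,b \in A \setminus L$ are adjacent;
\item[(V3)] for each $a \in L$, a node $p_a$ is given with $\lk a \subseteq B_{p_a}$.
\end{itemize}
Place $G_{B_p}$ at the node $p$ and $G_{B_p \cap B_q}$ on the edge $pq$. For each $a \in L$, attach a loop at $p_a$ with edge group $G_{\lk a}$, centralized by the stable letter $a$. Comparing presentations, we see that this graph of groups has fundamental group $G$. We call its Bass--Serre tree {\em visual} if $\Theta$ has at most $|A|+1$ nodes. There are only finitely many visual trees. Each has finitely many orbits of edges, and its vertex and edge stabilizers are parabolic.

Every $v \in A$ determines a visual tree $T_v$, whose base vertex has stabilizer $G_{A \setminus \{v\}}$. If $v \in A_\infty$, take $L = \{v\}$ and a single node. Otherwise take the splitting (\ref{amalgam}). A path of length $k$ from $o$ to $go$ provides a word for $g$ with at most $k$ letters from $G_v$, hence
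\begin{equation}\label{proper}
|g|_v \leq d_{T_v}(o,go).
\end{equation}

The next lemma is the only point of the argument where twists must be excluded.

\begin{Lemma}\label{resolve}
If $T$ is visual and $\p \in \End G$ is untwisted, then $T^\p$ is dominated by a visual tree.
\end{Lemma}

\proof
We first check that orthogonal elements cannot both be hyperbolic in $T$. Let $B \times C \subseteq I$. If $B$ meets $L$, then $G_C$ is elliptic by (V3). By symmetry, we may assume that $B,C \subseteq A \setminus L$. If the subtrees $\Theta_b$ $(b \in B)$ meet pairwise, they have a common node and $G_B$ is elliptic. If two of them are disjoint, then by (V2) every $\Theta_c$ $(c \in C)$ contains the path joining them, and $G_C$ is elliptic.

We now build new data from $T^\p$. Let $L$ consist of those $a \in A_\infty$ which are hyperbolic in $T^\p$. Since $\p$ is untwisted, no two of them are adjacent. For $a \notin L$, the fixed subtree $F_a$ of $G_a$ in $T^\p$ is nonempty. If $a,b \notin L$ are adjacent, then $G_a$ preserves $F_b$, so $F_a \cap F_b \neq \emptyset$. If $a \in L$ and $b \in \lk a$, then $a$ preserves $F_b$, so $F_b$ contains the axis of $a$.

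Choose a finite subtree $\Theta$ of $T^\p$ meeting every nonempty intersection of the subtrees $F_a$, and put $B_p = \{ a \in A \setminus L \mid p \in F_a\}$. Then (V1)--(V3) hold for suitable nodes $p_a$, and each $G_{B_p}$ is elliptic in $T^\p$. These properties persist if we contract an edge $pq$ with $B_p \subseteq B_q$, keeping the set $B_q$. Do this as long as possible, and choose a root. For every other node $p$, the set $B_p$ now contains a vertex missing from the set of the parent of $p$. By (V1), these vertices are distinct, so at most $|A|+1$ nodes remain.
\qed

\begin{Lemma}\label{ell}
If every element of a subgroup $U \leq G$ is elliptic in a visual tree, then $U$ is elliptic.
\end{Lemma}

\proof
By Theorem \ref{am}, some finite subset $F \subseteq U$ has maximal parabolic closure, and this closure contains $U$. The subgroup $\langle F \rangle$ lies in a vertex stabilizer. Being parabolic, this stabilizer contains $U$.
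\qed

\begin{Lemma}\label{shadow}
Let $T$ be visual. There is a constant $C$ such that, for every geodesic $g_0,\ldots,g_l$ of $G$, all the vertices $g_jo$ lie within distance $C$ of the segment $[g_0o,g_lo]$.
\end{Lemma}

\proof
Let $\mathcal{E}$ be the finite set of edges lying on the segments $[o,xo]$, with $x$ a letter. The elements of $G$ taking some edge of $\mathcal{E}$ to an edge of $\mathcal{E}$ form a finite union of sets $xG_By$, with $x,y \in G$ and $G_B$ elliptic. By (N1), a geodesic word for an element of $xG_By$ has at most $|x|+|y|$ letters outside $G_B$. As the orbit $G_Bo$ is bounded, the prefixes of all these words move $o$ by at most some constant $c$.

Suppose that $g_jo \notin [g_0o,g_lo]$, and let $e$ be the first edge on the way from this segment to $g_jo$. Then $e$ lies on $[g_io,g_{i+1}o]$ and on $[g_ko,g_{k+1}o]$ for some $i < j \leq k$. Thus $g_i\inv g_k$ takes $g_k\inv e \in \mathcal{E}$ to $g_i\inv e \in \mathcal{E}$. Since $g_i\inv g_j$ is a prefix of a geodesic word for $g_i\inv g_k$, we get $d(g_io,g_jo) \leq c$. But $g_io$ is at bounded distance from $e$.
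\qed

A finite product $Y$ of trees will mean the product of their vertex sets, with the sum $d$ of their metrics and the base point $o$. The {\em interval} $[y,y']$ is the product of the coordinate segments, and the {\em median} $\mu(y_1,y_2,y_3)$ is the unique point lying in the three intervals $[y_i,y_j]$ $(i < j)$. The map $\mu$ is 1-Lipschitz in each variable. If the factors are $G$-trees and $K \leq G$ is finitely generated, then $Y_K$ denotes the product of the subtrees $T_K$.

We can now state the form of bounded cancellation that holds for endomorphisms.

\begin{Proposition}\label{bcc}
Let $\p \in \End G$ be untwisted. Then there exist a finite product $Y$ of visual trees, a Lipschitz map $f : Y \to Y$ and integers $N,n \geq 1$ such that, writing $K = G\p^n$:
\begin{itemize}
\item[(i)] $f(gy) = (g\p)f(y)$ for all $g \in G$ and $y \in Y$;
\item[(ii)] the set $\{ g\p^N \mid g \in G,\; d(o,go) \leq r \}$ is finite for every $r$;
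\item[(iii)] each power of $f$ is a quasi-isometric embedding on each bounded neighbourhood of $Y_K$;
\item[(iv)] the distance between $f(\mu(y_1,y_2,y_3))$ and $\mu(f(y_1),f(y_2),f(y_3))$ is bounded for $y_1,y_2,y_3 \in Y_K$.
\end{itemize}
\end{Proposition}

\proof
By Lemma \ref{resolve}, we may choose for each visual tree $T$ a visual tree $\sigma T$ dominating $T^\p$. By induction, $\sigma^jT$ dominates $T^{\p^j}$. As $\sigma$ is a transformation of a finite set, some power $\sigma^N$ is idempotent. Let $\mathcal{P}$ be its image. Then $\sigma$ permutes $\mathcal{P}$, and $\sigma^N$ is the identity on $\mathcal{P}$.

Let $Y = \prod_{T \in \mathcal{P}} T$. Lemma \ref{dom} provides Lipschitz maps $f_T : \sigma T \to T$ with $f_T(gp) = (g\p)f_T(p)$. Define $f(y)_T = f_T(y_{\sigma T})$. Then $f$ is Lipschitz and satisfies (i).

For each $v \in A$, the factor $\sigma^NT_v$ of $Y$ dominates $T_v^{\p^N}$. By Lemma \ref{dom} and (\ref{proper}), a bound on $d(o,go)$ gives a bound on every $|g\p^N|_v$. Now (N1) yields (ii).

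Let $E_T$ be the set of elements elliptic in $T$. It is a union of conjugates of subgroups $G_B$, and $E_{\sigma^jT}\p^j \subseteq E_T$ for every $j$. In particular, $E_T\p^N \subseteq E_T$ for $T \in \mathcal{P}$. Applying Proposition \ref{acc} to $\p^N$, we find $n$ such that, for $K = G\p^n$,
\begin{equation}\label{stable}
k\p^N \in E_T \; \Rightarrow \; k \in E_T \qquad (k \in K,\; T \in \mathcal{P}).
\end{equation}
Let $T \in \mathcal{P}$, and suppose that $k \in K$ satisfies $k\p \in E_T$. Since $T = \sigma^{N-1}(\sigma T)$, we have $k\p^N \in E_{\sigma T}$, and so $k \in E_{\sigma T}$ by (\ref{stable}). In view of Lemma \ref{ell}, this shows that $T^\p$ dominates $\sigma T$ as a $K$-tree. Since $K$ is finitely generated, Lemma \ref{dom} gives
$$d_{\sigma T}(o,ko) \leq \lambda\, d_T(o,(k\p)o) + \lambda \qquad (k \in K).$$
Hence $f_T$ is a quasi-isometric embedding on $Ko$. Being Lipschitz, it remains so on each bounded neighbourhood of $(\sigma T)_K$. Since $K\p \subseteq K$, it maps such a neighbourhood into a bounded neighbourhood of $T_K$. This proves (iii). Finally, (iv) holds because a quasi-isometric embedding between trees sends segments uniformly close to segments, and therefore preserves medians up to a bounded error.
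\qed

\section{Endomorphisms}

This is our main result.

\begin{Theorem}\label{main}
Let $G$ be a graph product of finitely many groups, each of them finite or infinite cyclic, and let $\p \in \End G$ be untwisted. Then $\fix\p$ and $\per\p$:
\begin{itemize}
\item[(i)] are finitely generated;
\item[(ii)] are undistorted in $G$;
\item[(iii)] are finitely presented and satisfy a quadratic isoperimetric inequality.
\end{itemize}
\end{Theorem}

Periodic points are handled by the next lemma, which adapts to endomorphisms a familiar congruence argument for automorphisms.

\begin{Lemma}\label{period}
There is $k \geq 1$ such that $\per\p = \fix\p^k$ for every $\p \in \End G$.
\end{Lemma}

\proof
The group $G$ is linear in characteristic zero \cite{HW}. Hence, for all but finitely many primes $p$, it has a subgroup $M$ of finite index which is residually a finite $p$-group \cite[Theorem 4.7]{Weh}. Passing to a smaller subgroup, we may take $M$ fully invariant. Let $M_1 = M$ and $M_{i+1} = [M_i,M]M_i^p$. These subgroups are fully invariant, have finite index, and intersect trivially. Fix two such primes, and choose $k$ so that, for both of them, the $k$th power of every endomorphism of $G/M_2$ is idempotent. It suffices to show that the period of each periodic point of $\psi = \p^k$ is a power of $p$, for both primes.

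A finite orbit of $\psi$ embeds in $Q = G/M_i$ for some $i \geq 2$. Let $\varepsilon$ be the idempotent power of the endomorphism of $Q$ induced by $\psi$. The orbit lies in $R = Q\varepsilon$, on which $\psi$ induces an automorphism $\alpha$. The $p$-group $P = (M/M_i)\varepsilon = R \cap (M/M_i)$ has Frattini subgroup $\Phi = (M_2/M_i)\varepsilon = R \cap (M_2/M_i)$. On $R/\Phi \leq G/M_2$, the map induced by $\alpha$ is both bijective and idempotent, hence the identity.

Let $\beta$ be a power of $\alpha$ of order prime to $p$. It acts trivially on $P/\Phi$, hence on $P$ by Burnside's theorem. For $r \in R$ we have $r\beta = rc$ with $c \in P$, so $r\beta^j = rc^j$ for every $j$, forcing $c = 1$. Thus the order of $\alpha$ is a power of $p$.
\qed

\noindent{\bf Proof of Theorem \ref{main}}.\enspace
Take $Y,f,N,K$ as in Proposition \ref{bcc}. The conclusion of Lemma \ref{resolve}, and therefore that proposition, holds also for every power of $\p$. We use nothing else about $\p$, so by Lemma \ref{period} it is enough to consider $H = \fix\p$.

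Note that $H \leq K$. Write $\|g\| = d(o,go)$. Since $\p^N$ is the identity on $H$, Proposition \ref{bcc}(ii) shows that
\begin{equation}\label{balls}
\{ h \in H \mid \|h\| \leq r \} \mbox{ is finite for every } r.
\end{equation}
We claim that there are a constant $D$ and a map $\nu : H^3 \to H$ such that
\begin{equation}\label{nu}
d(\nu(x,y,z)o,\; \mu(xo,yo,zo)) \leq D \qquad (x,y,z \in H).
\end{equation}

Write $\approx$ for equality up to a distance bounded independently of $x,y,z$. Let $q = \mu(xo,yo,zo)$, and let $m \in G$ be a centre of $x,y,z$. In a tree, a point close to the three sides of a triangle is close to its median. Hence Lemma \ref{shadow} gives $mo \approx q$. By Proposition \ref{bcc}(i) and (iv),
$$f(q) \approx \mu(xf(o),yf(o),zf(o)) \approx q.$$
Since $f$ is Lipschitz, it follows that $(m\p^j)o \approx f^j(mo) \approx q$ for $0 \leq j \leq N$. In particular, $\|m\inv(m\p)\|$ is bounded. Put $m' = m\p^N$. By Proposition \ref{bcc}(ii), the element
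$$(m')\inv(m'\p) = (m\inv(m\p))\p^N$$
takes only finitely many values. But $g\inv(g\p)$ determines the coset $Hg$. Thus $m'$ lies in one of finitely many cosets $Hg$, and so at bounded distance from $H$. Since $m'o \approx q$, the claim follows. When two of $x,y,z$ coincide, we choose $\nu(x,y,z)$ to be their common value.

\medskip
(i) Call $h \in H$ {\em new} if it is not in the subgroup generated by the elements of $H$ of smaller norm. The new elements generate $H$. Suppose that there are infinitely many. By (\ref{balls}), their norms are unbounded.

Let $r$ be a large number. For each new $h$ with $\|h\| \geq r$, choose a geodesic of $G$ from $1$ to $h$, and let $p_h$ be its first vertex with $\|p_h\| \geq r$. These vertices have bounded norm, so $p_h\p^N$ takes finitely many values. Hence there are new elements $h,h'$ with $\|h\| < \|h'\|$ and $p_h\p^N = p_{h'}\p^N$. It follows that
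$$f^N(p_ho) = f^N(p_{h'}o).$$
By Lemma \ref{shadow}, $p_ho$ and $p_{h'}o$ are within a constant $C_1$ of the intervals $[o,ho]$ and $[o,h'o]$ respectively, and these lie in $Y_K$. Proposition \ref{bcc}(iii) now gives $d(p_ho,p_{h'}o) \leq C_2$, where $C_1$ and $C_2$ do not depend on $r$. Therefore
$$d(ho,h'o) \leq (\|h\| - r + 2C_1) + C_2 + (\|h'\| - r + 2C_1).$$
For $q = \mu(o,ho,h'o)$, we obtain
$$d(o,q) = \tfrac12\big(\|h\| + \|h'\| - d(ho,h'o)\big) \geq r - 2C_1 - C_2,$$
which exceeds $D$ if $r$ is large enough. Let $u = \nu(1,h,h')$. Then
$$\|u\inv h\| \leq D + \|h\| - d(o,q) < \|h\|,$$
and similarly $\|u\inv h'\| < \|h'\|$. Thus $h' = h(u\inv h)\inv(u\inv h')$ is not new, a contradiction.

\medskip
(ii) Fix a finite generating set of $H$, whose elements have norm at most $c$. Given $h \in H$, take any path $1 = x_0,\ldots,x_l = h$ in the Cayley graph of $H$, and put $y_i = \mu(o,x_io,ho)$. Let $z_j \in [o,ho]$ be the point each of whose coordinates is the farthest from $o$ among the corresponding coordinates of $y_0,\ldots,y_j$.

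On $[o,ho]$, the operation $(y,y') \mapsto \mu(y,y',ho)$ selects the farther coordinate in each factor. So $z_j$ is obtained by this operation from a number of points $y_i$ not exceeding the number of factors of $Y$. By (\ref{nu}), $z_j$ lies within a constant $D'$ of $Ho$.

Now $z_0 = o$, $z_l = ho$ and $d(z_j,z_{j+1}) \leq d(y_j,y_{j+1}) \leq c$. The sequence is monotone in each coordinate, so it changes value at most $\|h\|$ times. Hence $h$ is a product of at most $\|h\| + 2$ elements of $H$ of norm at most $c + 2D'$. There are finitely many such elements by (\ref{balls}), and $\|h\|$ is bounded by a multiple of $|h|$. Thus $H$ is undistorted.

\medskip
(iii) We use the filling argument for coarse median spaces (see \cite{Bow}). Given a loop $1 = x_0,\ldots,x_l = 1$ in the Cayley graph of $H$, consider the triangular grid of elements $w_{ij} = \nu(1,x_i,x_j)$, $0 \leq i \leq j \leq l$. We have $w_{ii} = x_i$ and $w_{0j} = w_{il} = 1$. Neighbours in the grid differ by elements of norm at most $c + 2D$, which have bounded length in $H$ by (\ref{balls}). The grid therefore cuts the loop into at most $l^2$ loops of bounded length.
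\qed

If $A_\infty$ is empty, or merely contains no pair of adjacent vertices, then every endomorphism is untwisted. In particular:

\begin{Corollary}\label{cox}
Let $G$ be a finitely generated right angled Coxeter group or, more generally, a graph product of finitely many finite groups. Then $\fix\p$ and $\per\p$ are finitely presented and undistorted for every $\p \in \End G$.
\end{Corollary}

For graph groups, the theorem says that infinite generation always requires an overlap like that of $ab$ and $b$ in (\ref{twist}).

\begin{Corollary}\label{raag}
Let $\p$ be an endomorphism of a graph group. If $\supp(a\p) \cap \supp(b\p) = \emptyset$ for every $(a,b) \in I$, then $\fix\p$ and $\per\p$ are finitely presented and undistorted.
\end{Corollary}

These endomorphisms form a monoid. Indeed, if $g,h$ are orthogonal, one of them is elliptic in a visual tree dominating $T_v^\p$, so no $v$ lies in the supports of both $g\p$ and $h\p$. The monoid contains the inversions, the graph automorphisms, the partial conjugations and the transvections between nonadjacent generators. Hence it contains the group of untwisted automorphisms studied in \cite{CSV,Fio}.

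For some graphs, injectivity alone rules out twisting. The following example includes all cycles of length at least 4; automorphisms in the case of the square were treated in \cite{RSS}.

\begin{Example}\label{mono}
Let $G$ be the graph group of a graph without triangles and without vertices of degree 1. Then $\fix\p$ and $\per\p$ are finitely presented for every injective $\p \in \End G$.
\end{Example}

To see this, let $(a,b) \in I$. Both $a$ and $b$ have nonabelian centralizers, hence so do $a\p$ and $b\p$. As there are no triangles, Theorem \ref{serv} shows that the support of each has a single component. After a conjugation, $a\p \in Z_1$ and $b\p \in Z_1 \times G_{B^\perp}$, so $b\p$ lies in one of the two factors. By injectivity it is the second, and so $\p$ is untwisted.

\medskip
The next two examples illustrate the obstacles mentioned in the introduction.

\begin{Example}\label{wild}
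There is an untwisted endomorphism $\p$ of a graph group $G$ such that no $G\p^n$ $(n \geq 1)$ is finitely presented.
\end{Example}

Let $M$ be a finitely generated subgroup of $P = F_2 \times F_2$ which is not finitely presented, such as the kernel of the map to $\Z$ sending the four generators to $1$. Let $G = P \ast \langle t \rangle \ast F$, where $F$ is free of large finite rank. Let $\p$ fix $P$ pointwise, send $t$ to $t^2$, and map $F$ onto $tMt\inv$. Then $G\p^n$ is the free product of $P$, $\langle t^{2^n} \rangle$ and $t^{2^{n-1}}Mt^{-2^{n-1}}$.

\begin{Example}\label{nomed}
There is a retraction $\p$ of a right angled Coxeter group such that medians of fixed points, taken in the Cayley graph, can be arbitrarily far from $\fix\p$.
\end{Example}

Let $W = \langle a,b,c \mid a^2,b^2,c^2 \rangle$ and $\pi = \pi_{\{a,b\}}$. Define $\p \in \End(W \times W)$ by $(u,v)\p = (u,u\pi)$, and let $w = (ab)^n$. The fixed points $(1,1)$, $(wcw\inv,1)$ and $(wacaw\inv,1)$ have median $(w,1)$. Its distance to any fixed point $(u,u\pi)$ is $|w\inv u| + |u\pi| \geq |w\inv(u\pi)| + |u\pi| \geq 2n$.

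\section{Automorphisms}

The condition in Corollary \ref{raag} is not necessary, as free abelian groups show. One might hope to refine it to an exact criterion that can be checked on the images of the generators. This is impossible, even within one outer automorphism class.

\begin{Theorem}\label{undec}
There exist a graph group $G$ and $\p \in \aut G$ with the following property. For $u \in G$, define $\p_u \in \aut G$ by $g\p_u = u(g\p)u\inv$. Then no algorithm decides, given $u$, whether $\fix\p_u$ is finitely generated. The same holds for $\per\p_u$.
\end{Theorem}

Simulations of machines have been used for intersection and membership problems in trace monoids and graph groups \cite{AH,LoS,Kaz}. Here we arrange that each step of a computation enlarges the fixed point subgroup.

\proof
We use Minsky's machines with one register, operated by multiplication and conditional division \cite[Chapter 14]{Min}. They provide a finite set of states, a state $s_0$, and finitely many rules of the form
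$$(s,\, pn + r) \to (t,\, qn + r') \qquad (n \in \Z),$$
where $s,t$ are states, $p,q \geq 1$ and $r,r' \in \Z$, with the following properties. At most one rule applies to any pair $(s,m)$, no rule enters $s_0$, and it is undecidable, given $m$, whether the computation starting at $(s_0,m)$ is finite. Number the rules $1,\ldots,R$.

Form a directed graph $\Lambda$ by joining $s$ to $t$ with a new path of four edges for each rule. Its underlying graph is simple and has no triangles. To each edge $e$ we attach injective endomorphisms $\alpha_e,\beta_e$ of $\Z^3$. On the path of the $i$th rule, with first edge $e$ and last edge $e'$, put
$$(n,h,c)\alpha_e = (pn + rc,\, h,\, c), \qquad (n,h,c)\beta_{e'} = (qn + r'c,\, Rh + ic,\, c),$$
and let the other six maps be the identity. The second coordinate records the history of the computation, as in the usual construction of reversible machines.

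Take a copy $Z_s$ of $\Z^3$ for each vertex $s$ of $\Lambda$, and a copy $Z_e$ for each edge $e$. Denote by $w_s$ and $w_e$ the copies of $w \in \Z^3$. Let $G$ be the graph group generated by all these groups, in which $Z_s,Z_t,Z_e$ commute with each other for every edge $e$ from $s$ to $t$. Let $W$ be the subgroup generated by the $Z_s$, and let $P_e = Z_s \times Z_t$. Define $\p$ to be the identity on $W$, and
$$w_e\p = w_e\, (w\alpha_e)_s\inv\, (w\beta_e)_t.$$
This respects the relations, and changing the signs of all $\alpha_e,\beta_e$ gives an inverse. Consider the right action $u \ast g = g\inv u (g\p)$ of $G$ on itself. The stabilizer of $u$ is $\fix\p_u$.

A {\em configuration} is a nontrivial element of some $Z_s$. For each edge $e$ from $s$ to $t$ and each $w \neq 0$, draw an arrow from the configuration $(w\alpha_e)_s$ to $(w\beta_e)_t$. We read the label $w_e$ along this arrow, and $w_e\inv$ against it. A step from $u$ with label $x$ leads to $u \ast x$.

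We record two facts about $W$. By abelianizing, conjugate elements of $\bigcup_e P_e$ are equal. By Theorem \ref{serv}, the centralizer $C_W(u)$ of a configuration $u \in Z_s$ is generated by $Z_s$ and the $Z_t$ with $t$ adjacent to $s$, while an element of $P_e$ with both components nontrivial has centralizer $P_e$ in $W$.

The group $G$ is obtained from $W$ by amalgamating each $P_e \times Z_e$ along $P_e$. Hence every $g \in G$ has an expression
\begin{equation}\label{expr}
g = g_0x_1g_1 \ldots x_kg_k \qquad (g_i \in W,\; 1 \neq x_i \in Z_{e_i})
\end{equation}
which is {\em reduced}, in the sense that $g_i \notin P_{e_i}$ whenever $e_i = e_{i+1}$. The sequence $x_1,\ldots,x_k$ and, if $k \geq 1$, the coset $g_0P_{e_1}$ are the same in all reduced expressions of $g$. Say that (\ref{expr}) {\em follows} a walk $u_0,\ldots,u_k$ of configurations if the walk has labels $x_1,\ldots,x_k$ and $g_i \in C_W(u_i)$ for every $i$. In this case $u_0 \ast g = u_k$. We claim that, conversely,
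\begin{equation}\label{walk}
\mbox{if $u$ and $u \ast g$ are configurations, each reduced expression of $g$ follows a walk from $u$.}
\end{equation}

We use induction on $k$. If $k = 0$, then $u \ast g$ is conjugate to $u$, hence equal to it. Let $k \geq 1$, and write $\lambda_i = x_i\inv(x_i\p) \in P_{e_i}$. Comparing the reduced expressions on the two sides of $u(g\p) = g(u \ast g)$, we get $g_0\inv ug_0 \in P_{e_1}$. Thus $g_0\inv ug_0 = u$, and $u_1 = u \ast (g_0x_1) = u\lambda_1$ lies in $P_{e_1}$. Both components of $\lambda_1$ are nontrivial, so $u_1 \neq 1$.

Suppose that both components of $u_1$ are nontrivial. If $k = 1$, this contradicts the fact that $u_1$ is conjugate to the configuration $u \ast g$. If $k \geq 2$, the same comparison gives $g_1\inv u_1g_1 \in P_{e_2}$. Then $e_2 = e_1$ and $g_1 \in C_W(u_1) = P_{e_1}$, contradicting reducedness. Hence $u$ cancels one component of $\lambda_1$, which means that $x_1$ labels a step from $u$ to $u_1$. The induction hypothesis applies to $u_1$, and (\ref{walk}) follows.

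Now let $u = (m,0,1)_{s_0}$. Arrows preserve the third coordinate. A configuration with third coordinate 1 has at most one outgoing arrow, since the machine is deterministic. It has at most one incoming arrow, since at a state the second coordinate modulo $R$ identifies the rule. No arrow enters $u$. Therefore the component of $u$ is a directed path $u = v_0,v_1,v_2,\ldots$ without repetitions, which is finite if and only if the computation from $(s_0,m)$ is finite. Let $\xi_1,\xi_2,\ldots$ be its labels. Put $\tau_i = \xi_1 \ldots \xi_i$ and
$$H_j = \langle\, \tau_i\, C_W(v_i)\, \tau_i\inv \mid 0 \leq i \leq j \,\rangle.$$
Then $H_j$ is finitely generated, and consists of the values of the expressions following closed walks at $u$ inside $\{v_0,\ldots,v_j\}$. By (\ref{walk}),
\begin{equation}\label{union}
\fix\p_u = \bigcup_j H_j.
\end{equation}
If the path is finite, $\fix\p_u$ is therefore finitely generated.

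Assume that the path is infinite. Consecutive arrows lie over different edges of $\Lambda$. So, if an expression following a walk is not reduced, it contains a factor $x_ig_ix_i\inv$ with $g_i \in P_{e_i}$. Replacing this factor by $g_i$ gives an expression following the walk with one backtrack deleted. Hence every element of $H_{j-1}$ has a reduced expression whose walk avoids $v_j$. On the other hand, $\tau_jv_{j+1}\tau_j\inv \in H_j$ is reduced as written, and its walk visits $v_j$. The walk of a reduced expression is determined by its labels, and so by the element. Thus $H_{j-1} \neq H_j$ for every $j \geq 1$, and $\fix\p_u$ is not finitely generated.

It remains to consider periodic points. For $k \geq 1$ we have $(\p_u)^k = (\p^k)_{u^k}$, and $\p^k$ is the automorphism built from the maps $k\alpha_e,k\beta_e$. For these maps, the component of $u^k$ is the path $v_0^k,v_1^k,\ldots$, with the same labels and centralizers as before. Hence (\ref{union}) gives $\fix(\p_u)^k = \fix\p_u$, and so $\per\p_u = \fix\p_u$.
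\qed

\end{document}
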